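# The normal phase of the unitary Fermi gas: analyticity and an exact law for the staggering gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermodynamic signatures of a pseudogap in the lattice model of the unitary Fermi gas, in the thermodynamic limit and without a small parameter. We define the normal phase by the decay of pair correlations. Throughout this phase we prove that the pressure is analytic in the temperature and in both chemical potentials, so the pairing temperature cannot mark a phase transition. We also prove that the energy- and free-energy-staggering gaps vanish as the inverse particle number, with coefficients fixed by the spin susceptibility and the compressibility. The results hold at any fixed lattice spacing and any attractive coupling.

## 1 Introduction

The unitary Fermi gas (UFG) consists of two species of fermions with a short-range attraction tuned to infinite scattering length. It becomes superfluid at $T_c\approx0.16\,T_F$. Whether pairing survives in a pseudogap regime $T_c<T<T^*$ has long been debated.

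Jensen, Gilbreth and Alhassid [1,2] studied this question with canonical-ensemble auxiliary-field Monte Carlo (AFMC) for up to 130 particles. Above $T_c$ they found a vanishing or very small energy-staggering gap and at most a weak suppression of the spin susceptibility. Their later continuum extrapolation [3] gave $T^*\approx0.2\,T_F$ for 114 particles, with $T^*$ decreasing as the particle number grows. The thermodynamic limit of these signatures was left open.

Here we take that limit analytically for the lattice model of Ref. [1]. The only hypothesis is that pair correlations decay, which we take as the definition of the normal phase. We prove two results.

- The pressure is analytic throughout the normal phase (Theorem 1).
- In a volume $V$, the free-energy- and energy-staggering gaps obey (Theorem 2)

$$
\Delta_F=\frac{\Gamma}{2V}+O(V^{-2}),\qquad
\Delta_E=\frac{\Gamma-T\,\partial_T\Gamma}{2V}+O(V^{-2}),\qquad
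\Gamma=\frac1{\chi_s}-\frac1\kappa . \tag{1}
$$

Here $\chi_s$ is the spin susceptibility, $\kappa=\partial n/\partial\mu$, and the temperature derivative is taken at fixed density $n$.

Section 2 introduces the model, Sec. 3 the observables, and Sec. 4 earlier work. Section 5 treats the grand-canonical ensemble and Sec. 6 the canonical ensemble. We conclude in Sec. 7.

## 2 Unitary Fermi gas

### 2.1 Lattice model

We use a periodic cubic lattice with $M=N_L^3$ sites, spacing $\delta x$ and volume $V=M\delta x^3$, and set $\hbar=k_B=1$. The Hamiltonian is

$$
\hat H=\sum_{x,y,\sigma}t_{xy}\,\hat\psi^\dagger_{x\sigma}\hat\psi_{y\sigma}-U\sum_x\hat P_x^\dagger\hat P_x,\qquad \hat P_x=\hat\psi_{x\downarrow}\hat\psi_{x\uparrow}. \tag{2}
$$

Here $U=|V_0|/\delta x^3$, and the bare coupling $V_0<0$ fixes the scattering length. The hopping matrix is real, symmetric and translation invariant, with

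$$\|t\|=\sup_{N_L}\sum_y|t_{xy}|<\infty .$$

This covers the tight-binding dispersion and the quadratic dispersion on the full Brillouin zone used in Ref. [1].

We write $\hat K=\hat H-\sum_\sigma\mu_\sigma\hat N_\sigma$ and $\Xi={\rm Tr}\,e^{-\beta\hat K}$. As usual for summable interactions, $V^{-1}\ln\Xi$ converges for real parameters as $N_L\to\infty$.

### 2.2 Normal phase

For $\mu_\uparrow=\mu_\downarrow=\mu$, define

$$
C(x,\tau)=\big\langle e^{\tau\hat K}\hat P_xe^{-\tau\hat K}\hat P_0^\dagger\big\rangle,\qquad
S_L(\beta,\mu)=\sum_x\max_{0\le\tau\le\beta}|C(x,\tau)|^{1/2}. \tag{3}
$$

**Definition.** The point $(\beta_0,\mu_0)$ is *normal* if there is an $S<\infty$ such that $S_L(\beta,\mu_0)\le S$ for all $N_L$ and all $\beta$ in an interval around $\beta_0$.

A finite pair correlation length, however large, implies this condition, and off-diagonal long-range order violates it. We use summability because the quadratic dispersion has a cusp at the zone boundary, which produces power-law tails along the lattice axes.

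In the standard picture the normal points are those with $T>T_c$. We do not prove this identification, although Sec. 5.4 verifies the condition at high temperature. Nothing is assumed about spin or density correlations, or about the spectral function.

Below, $c$ and $A$ denote positive constants that may change from line to line but do not depend on $N_L$.

## 3 Signatures of a pseudogap

(i) *Equation of state.* A pseudogap phase distinct from the ordinary normal gas would appear as a singularity of the pressure $p(T,\mu_\uparrow,\mu_\downarrow)$.

(ii) *Spin susceptibility.* In the balanced grand-canonical ensemble,

$$
\chi_s=\frac\beta V\,{\rm Var}(\hat N_\uparrow-\hat N_\downarrow),\qquad \kappa=\frac\beta V\,{\rm Var}(\hat N_\uparrow+\hat N_\downarrow). \tag{4}
$$

Reference [1] evaluates the first expression at fixed total particle number $N$. We call that quantity $\chi_s^{\rm can}$.

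(iii) *Pairing gap.* Let $F(N_\uparrow,N_\downarrow)=-T\ln Z(N_\uparrow,N_\downarrow)$ be the canonical free energy. For even $N$,

$$
\Delta_F=F\!\left(\tfrac N2+1,\tfrac N2\right)-\tfrac12\left[F\!\left(\tfrac N2+1,\tfrac N2+1\right)+F\!\left(\tfrac N2,\tfrac N2\right)\right]. \tag{5}
$$

The same combination of thermal energies gives $\Delta_E=\partial_\beta(\beta\Delta_F)$.

## 4 Earlier results

*Simulations and experiment.* Staggering gaps have served as pseudogap signatures in Refs. [1–4]. In two dimensions, $\Delta_F$ above $T_c$ was found to decrease systematically with $N$ [5]. Photoemission has since shown a pseudogap in the spectrum of the UFG [6]. The thermal loss of parity effects is well understood within BCS theory [7].

Dynamical mean-field theory predicts a first-order transition between a Fermi liquid and a liquid of bound pairs when superconducting order is suppressed by hand [8]. Numerically, that transition is always pre-empted by superconductivity [9].

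*Exact results.* Rayudu, Misawa, Zhao and Takahashi [10] proved a Lee–Yang theorem for a class of fermion models that includes Eq. (2). It excludes phase transitions in a *nonzero* pairing field. Our Lemma 1 is a version of their theorem for matrix sources, and our task is to reach zero field.

Analyticity has been derived from the decay of correlations for classical spin systems [11,12]. We know of no such result for interacting fermions beyond the range of convergent expansions.

The passage from the grand-canonical to the canonical ensemble follows the method of local limit theorems [13]; see also Ref. [14]. A formal Gaussian treatment of number projection would suggest Eq. (1). It cannot, however, exclude a term that alternates with particle number, and that is the term the staggering gap is meant to detect.

## 5 Grand-canonical ensemble

### 5.1 Generating polynomial

Divide $\beta$ into an even number $N_\tau$ of slices of length $\Delta\beta$. Set $B=e^{-\Delta\beta(t-\mu_0)}$ and $u=e^{\Delta\beta U}-1$, and label space-time points by $z=(x,j)$.

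In the coherent-state representation of the Trotter product, let $\psi_z$ enter the $j$-th factor $\prod_x(1+u\hat P_x^\dagger\hat P_x)$ and let $\bar\psi_z$ leave it. Up to the factor $(\det B)^{2N_\tau}$, the weight is

$$
\exp\Big[-\sum_\sigma\bar\psi_\sigma D\psi_\sigma+u\sum_z\bar\psi_{z\uparrow}\bar\psi_{z\downarrow}\psi_{z\downarrow}\psi_{z\uparrow}\Big],\qquad D=B^{-1}\Theta-1,
$$

where $\Theta$ is the antiperiodic shift by one slice. With $\bar\eta=(\bar\psi_\uparrow,\psi_\downarrow)$ and $\eta=(\bar\psi_\downarrow,\psi_\uparrow)$, the quadratic term is $-\bar\eta X_0\eta$, where

$$
X_0=\begin{pmatrix}0&D\\-D^{T}&0\end{pmatrix}
$$

is real and antisymmetric.

Add a source $-\bar\eta X\eta$ with an arbitrary complex matrix $X$. Its diagonal entries $a_z$ (first block) and $b_z$ (second block) couple to $-\hat P^\dagger$ and $-\hat P$. The integral is therefore

$$
W(X)=\prod_z\Big(1+u\,\frac{\partial^2}{\partial a_z\,\partial b_z}\Big)\det(X_0+X),\qquad W(0)>0. \tag{6}
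$$

Two sources will be used repeatedly.

- Complex shifts $\mu_\sigma=\mu_0+\delta\mu_\sigma$ correspond to a matrix $X_\mu$ with $N_\tau\|X_\mu\|\le\beta|\delta\mu|+o(1)$, where $|\delta\mu|=\max_\sigma|\delta\mu_\sigma|$.
- The source $\ell/N_\tau$ times the identity is a uniform pairing field.

As $N_\tau\to\infty$, $W(X_\mu+\ell/N_\tau)$ converges locally uniformly, up to a nonvanishing factor, to

$$
\mathcal Z={\rm Tr}\exp(-\beta\hat K-\ell\hat Q),\qquad \hat Q=\sum_x(\hat P_x+\hat P_x^\dagger). \tag{7}
$$

**Lemma 1.** *$W(X)\neq0$ if $X+X^\dagger$ is positive or negative definite.*

*Proof.* We use the Lieb–Sokal theorem [15]: if the polynomials $p$ and $f$ have no zeros when all variables have positive real part, then $p(\partial)f$ either has no such zeros or vanishes identically.

Let $X+X^\dagger>2\epsilon>0$ and $f=\det[X_0+X-\epsilon+{\rm diag}(a,b)]$. For ${\rm Re}\,a_z,{\rm Re}\,b_z>0$ this matrix has a positive definite Hermitian part, so $f\ne0$. The polynomial $p=\prod_z(1+uv_zv_z')$ also has no zeros in that domain.

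The monomial $\prod_za_zb_z$ has coefficient 1 in $p(\partial)f$, so $p(\partial)f$ does not vanish identically. Setting $a_z=b_z=\epsilon$ proves the positive case. The negative case follows from $W(-X^T)=W(X)$. ∎

### 5.2 Pair correlations and zeros

Let $\{w_\alpha\}$ be a finite family of vectors that contains the coordinate vectors, and set

$$q(s)=W\Big(i\sum_\alpha s_\alpha w_\alpha w_\alpha^\dagger\Big).$$

The polynomial $q$ is affine in each variable, because each source has rank one. It is real for real $s$, because $X_0$ is anti-Hermitian and of even dimension. By Lemma 1, it has no zeros when all ${\rm Im}\,s_\alpha>0$.

At real points where $q\ne0$, such a polynomial satisfies the Rayleigh inequality $-\partial_\alpha\partial_{\alpha'}\ln q\ge0$ [16]. For $\alpha=\alpha'$ the left side is $(\partial_\alpha\ln q)^2$. For $\alpha\neq\alpha'$, fix the other variables and write $q=c_0+c_1s+c_2s'+c_3ss'$. By Hurwitz's theorem the root $s$ has ${\rm Im}\,s\le0$ whenever ${\rm Im}\,s'>0$, which requires $c_1c_2-c_0c_3\ge0$.

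We can therefore define

$$\gamma_{\alpha\alpha'}(s)=(-\partial_\alpha\partial_{\alpha'}\ln q)^{1/2}.$$

The next lemma shows that $\gamma$ is bounded by a free-particle resolvent expansion.

**Lemma 2.** *Let $r_\alpha\ge0$ satisfy $\sum_{\alpha'}\gamma_{\alpha\alpha'}(0)\,r_{\alpha'}<1$ for every $\alpha$. For real $|s_\alpha|\le r_\alpha$ we have $q(s)\ne0$, and entrywise*

$$
\gamma(s)\le\sum_{k\ge0}[\gamma(0)\,r]^k\,\gamma(0),\qquad r={\rm diag}(r_\alpha). \tag{8}
$$

*Proof.* Start at a real point with $q\neq0$ and increase one variable $s_\nu$ by $d$. Then $q$ is multiplied by $1+md$, where $m=\partial_\nu\ln q$ and $|m|=\gamma_{\nu\nu}$. Put $e=d/(1+md)$.

For distinct $\alpha,\alpha',\nu$, expanding $q$ in these three variables gives the exact updates

$$
\begin{aligned}
\gamma_{\alpha\alpha'}^2&\to\gamma_{\alpha\alpha'}^2-ve+\gamma_{\alpha\nu}^2\gamma_{\nu\alpha'}^2e^2,\qquad v=\partial_\alpha\partial_{\alpha'}\partial_\nu\ln q,\\
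\partial_\alpha\ln q&\to\partial_\alpha\ln q-\gamma_{\alpha\nu}^2\,e,\\
\gamma_{\alpha\nu}&\to\gamma_{\alpha\nu}\,|1-me|.
\end{aligned}
$$

The last line also holds for $\alpha=\nu$. By the Rayleigh inequality, the quadratic in the first line is nonnegative for all real $e$. Hence $|v|\le2\gamma_{\alpha\alpha'}\gamma_{\alpha\nu}\gamma_{\nu\alpha'}$.

If $\gamma_{\nu\nu}|d|<1$, then $q$ stays nonzero, and in every case

$$
\gamma^{\rm new}_{\alpha\alpha'}\le\gamma_{\alpha\alpha'}+\frac{\gamma_{\alpha\nu}\,|d|\,\gamma_{\nu\alpha'}}{1-\gamma_{\nu\nu}|d|}. \tag{9}
$$

Now switch on the variables one at a time. Let $\gamma^{(\nu)}$ be the part of the series (8) in which all intermediate indices are at most $\nu$. Sorting its terms by the number of visits to $\nu$ gives

$$
\gamma^{(\nu)}_{\alpha\alpha'}=\gamma^{(\nu-1)}_{\alpha\alpha'}+\gamma^{(\nu-1)}_{\alpha\nu}\,r_\nu\,\gamma^{(\nu-1)}_{\nu\alpha'}\sum_{k\ge0}\big(r_\nu\gamma^{(\nu-1)}_{\nu\nu}\big)^k .
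$$

The full series converges by hypothesis, so $r_\nu\gamma^{(\nu-1)}_{\nu\nu}<1$. By Eq. (9) and induction, after $\nu$ steps we have $q\ne0$ and $\gamma\le\gamma^{(\nu)}$. ∎

We next pass from one source direction to all of them. The argument adapts the analytic-disc proof of the edge-of-the-wedge theorem [17].

**Lemma 3.** *Let $r$ be a positive diagonal matrix with $W(\zeta r)\ne0$ for complex $|\zeta|\le1$. Then $W(X)\neq0$ whenever $\|r^{-1/2}Xr^{-1/2}\|<1/2$.*

*Proof.* For $0\le\lambda\le1$, let

$$f_\lambda(\zeta)=W\big(i\zeta r+\lambda(1-\zeta^2)X\big).$$

On the unit circle $|1-\zeta^2|=2|{\rm Im}\,\zeta|$. For $\zeta\ne\pm1$ the argument of $W$ thus has a definite Hermitian part, and $f_\lambda\ne0$ by Lemma 1. At $\zeta=\pm1$ we have $f_\lambda=W(\pm ir)\ne0$.

The number of zeros inside the circle is therefore independent of $\lambda$. There are none at $\lambda=0$, so $W(X)=f_1(0)\neq0$. ∎

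**Proposition 4.** *Suppose $S_L(\beta,\mu_0)\le S$. Let the entries of $r$ be numbers $r_j>0$ that depend only on the time slice, with $\sum_jr_j$ equal to a fixed number below $1/S$. For sufficiently large $N_\tau$, $W(X)\neq0$ whenever $\|r^{-1/2}Xr^{-1/2}\|<1/2$.*

*Proof.* Apply Lemma 2 to the coordinate vectors. By number conservation, $\gamma(0)$ vanishes within each block. Between the blocks, $\gamma(0)^2$ is the time-ordered pair correlator, which converges to $C(x,\tau)$ uniformly in $\tau$.

The row sums in Lemma 2 are thus at most $[S+o(1)]\sum_jr_j<1$. It follows that $W(\zeta r)\ne0$ for imaginary $\zeta$ with $|\zeta|\le1$. Lemma 1 covers ${\rm Re}\,\zeta\ne0$, and Lemma 3 completes the proof. ∎

### 5.3 Equation of state

**Theorem 1.** *Let $(\beta_0,\mu_0)$ be normal. There is a $\delta>0$, independent of $N_L$, such that $\Xi\ne0$ and $|\ln\Xi|\le AV$ for all complex parameters with*

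$$|\beta-\beta_0|<\delta,\qquad|\mu_\sigma-\mu_0|<\delta .$$

*In particular, the infinite-volume pressure is analytic in $(T,\mu_\uparrow,\mu_\downarrow)$ at this point.*

We need two standard results.

(a) *Two-constants theorem.* Let $f$ be holomorphic in a disc centered on the real axis. Suppose $|f|\le A_1$ in the disc and $|f|\le A_0\le A_1$ on its real diameter. Then $|f|\le A_1^{\omega}A_0^{1-\omega}$, where the function $\omega$ is independent of $f$ and tends to zero at the center.

(b) *Convergence of fermionic perturbation theory* [18]. Consider a free Fermi system with a self-adjoint one-body Hamiltonian, whose imaginary-time propagator has $L^1$ norm $\alpha$. Perturb it by an even polynomial of bounded degree, with complex coefficients of local $\ell^1$ norm $v$. If $\alpha v$ is below a constant depending only on the degree, the series for the logarithm of the partition function per site converges uniformly in the volume.

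*Proof of Theorem 1.* **Real temperature.** Let $\beta$ be real and near $\beta_0$. Apply Proposition 4 with constant $r_j$ and let $N_\tau\to\infty$. Hurwitz's theorem shows that $\mathcal Z\ne0$ for

$$
\beta|\delta\mu|+|\ell|<\frac1{2S}. \tag{10}
$$

Lemma 1 gives the same conclusion for ${\rm Re}\,\ell>\beta|\delta\mu|$.

Fix complex $\mu_\sigma$ close enough to $\mu_0$ that $\beta|\delta\mu|<1/(8S)$. Then $\mathcal Z\ne0$ for $\ell$ in the simply connected domain

$$\Omega=\{|\ell|<1/(4S)\}\cup\{{\rm Re}\,\ell>1/(8S)\}.$$

**Large pairing field.** After a particle-hole transformation of the down spins, $\ell_0\hat Q$ is a one-body Hamiltonian with energies $\pm\ell_0$. Its propagator on the unit time interval has $L^1$ norm $O(1/\ell_0)$.

Treat $\beta\hat K+(\ell-\ell_0)\hat Q$ as the perturbation in (b). For a large fixed $\ell_0$, we obtain $\mathcal Z\ne0$ and $|\ln\mathcal Z|\le AM$ for $|\ell-\ell_0|\le1$ and all complex $\beta$ in a disc around $\beta_0$.

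**Complex temperature at zero field.** Map the unit disc conformally onto $\Omega$ by $\ell(w)$, with $\ell(0)=\ell_0$ and $\ell(w_*)=0$. Expand

$$
\frac1M\ln\frac{\mathcal Z(\beta,\ell(w))}{\mathcal Z(\beta,\ell_0)}=\sum_{k\ge1}c_k(\beta)\,w^k .
$$

By the previous step, the $c_k$ are holomorphic in $\beta$ and obey $|c_k|\le Aw_0^{-k}$ for some small $w_0>0$.

For real $\beta$, the left side is holomorphic in the whole unit disc. Its real part is bounded above on compact subsets, since $|\mathcal Z|\le e^{AM}$ there. The Borel–Carathéodory inequality gives $|c_k|\le Aw_1^{-k}$ for any fixed $w_1\in(|w_*|,1)$.

By (a), $|c_k(\beta)|\le A(w_0^\omega w_1^{1-\omega})^{-k}$. For complex $\beta$ close enough to $\beta_0$, the series therefore converges on a disc containing $w_*$. Exponentiating it shows that $\Xi=\mathcal Z(\beta,0)\neq0$.

All constants are uniform in $N_L$ and $\mu_\sigma$. Borel–Carathéodory now bounds $V^{-1}\ln\Xi$ on a smaller polydisc, and Vitali's theorem gives convergence to an analytic limit. ∎

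Thus any singularity of the pressure of the balanced gas must be accompanied by nonsummable pair correlations, at that temperature or arbitrarily close to it. In particular, two phases that both have short-ranged pair correlations cannot be separated by a first-order transition. This gives a general reason for the numerical finding of Ref. [9].

### 5.4 High temperatures

The normal phase is nonempty for both dispersions: there is an absolute constant $c_0>0$ such that every point with $\beta\|t\|<c_0$ is normal, for any $U$ and $\mu$.

To prove this, build $X_0$ with $t=0$ and treat the hopping as a source. For coordinate vectors $e,f$ and $w_\pm=(e\pm if)/\sqrt2$,

$$ef^T-fe^T=i(w_+w_+^\dagger-w_-w_-^\dagger).$$

The hopping source therefore has the form used in Lemma 2. The vectors that touch a given site carry total weight at most $4\beta\|t\|+o(1)$.

At $t=0$ the sites are independent, so $\gamma_{\alpha\alpha'}(0)$ vanishes unless the two vectors share a site. It is also bounded by an absolute constant, since time-ordered thermal correlators of fermion operators are bounded by 1. For small $\beta\|t\|$, Eq. (8) then bounds $S_L$ by a convergent geometric series.

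## 6 Canonical ensemble

### 6.1 Particle-number projection

Write $y_\sigma=\beta\mu_\sigma$. The canonical partition function is

$$
Z(N_\uparrow,N_\downarrow)=\int_{[-\pi,\pi]^2}\frac{d^2\theta}{(2\pi)^2}\;\Xi(\beta,y+i\theta)\,e^{-\sum_\sigma N_\sigma(y_\sigma+i\theta_\sigma)}. \tag{11}
$$

Theorem 1 controls small $\theta$. An alternating term would come from $\theta=(\pi,\pi)$, so the remaining angles need a separate bound.

**Lemma 5.** *For real $(\beta,\mu_\uparrow,\mu_\downarrow)$ near a normal point,*

$$
\big|\langle e^{i\theta_\uparrow\hat N_\uparrow+i\theta_\downarrow\hat N_\downarrow}\rangle\big|\le\exp\Big(-cM\max_\sigma|e^{i\theta_\sigma}-1|^2\Big). \tag{12}
$$

*Proof.* We treat $\sigma=\uparrow$; the other case is identical. Regard $\Psi=e^{-\beta\hat K/2}/\sqrt\Xi$ as a unit vector in the Hilbert–Schmidt space of operators. On this space define

$$
\mathsf R_xO=\hat\psi^\dagger_{x\uparrow}O\hat\psi_{x\uparrow},\qquad \mathsf R=\sum_x\mathsf R_x,\qquad \mathsf UO=e^{i\theta\cdot\hat N}O .
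$$

The $\mathsf R_x$ commute, square to zero and have norm 1. The map $\mathsf U$ is unitary and satisfies $\mathsf U^{-1}\mathsf R\mathsf U=e^{-i\theta_\uparrow}\mathsf R$.

The expectation in Eq. (12) is $\varphi=(\Psi,\mathsf U\Psi)$. Insert $e^{-\lambda\mathsf R}e^{\lambda\mathsf R}$ and use the Cauchy–Schwarz inequality:

$$
|\varphi|^2\le f_1(-\lambda,-\bar\lambda)\,f_2(\lambda e^{-i\theta_\uparrow},\bar\lambda e^{i\theta_\uparrow}), \tag{13}
$$

where

$$f_1(a,b)=(\Psi,e^{a\mathsf R}e^{b\mathsf R^\dagger}\Psi),\qquad f_2(a,b)=(\Psi,e^{b\mathsf R^\dagger}e^{a\mathsf R}\Psi).$$

Expand the exponentials as products over sites. The fermion operators appear in nested pairs, so no signs arise, and

$$
f_1=\Big\langle\exp\sum_x\big[a\,\bar\psi_{x\uparrow}(\tfrac\beta2{+})\,\psi_{x\uparrow}(0)+b\,\psi_{x\uparrow}(\tfrac\beta2)\,\bar\psi_{x\uparrow}(0{+})\big]\Big\rangle .
$$

Here $+$ denotes the next time slice, and $N_\tau\to\infty$ is understood. For $f_2$, the later slices are attached to the other term.

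Each $f_i$ is thus a limit of $W(X_\mu+X)/W(X_\mu)$, where $X$ is supported on four slices and $\|X\|\le\max(|a|,|b|)$. Apply Proposition 4 with $r_j=1/(6SN_\tau)$, increased by $1/(6S)$ on those four slices. With Hurwitz's theorem, this gives $f_i\ne0$ whenever $|a|$, $|b|$ and $\beta|\delta\mu|$ are below $1/(24S)$.

Since $|f_i|\le(1+|a|)^M(1+|b|)^M$, Borel–Carathéodory gives, for small $a$ and $b$,

$$
\ln f_i=MG(a+b)+O\big(M(|a|+|b|)^2\big),\qquad G=(\Psi,\mathsf R_x\Psi)=\int\frac{\rho(\omega)\,d\omega}{2\cosh(\beta\omega/2)} .
$$

Here $\rho$ is the normalized local density of states, with $\omega$ measured from $\mu_\uparrow$. Its second moment is at most

$$2\|[\hat\psi_{x\uparrow},\hat K]\|^2\le2(\|t\|+|\mu_\uparrow|+U)^2 .$$

By Chebyshev's inequality, $G$ is therefore bounded below uniformly in $N_L$.

Equation (13) now reads

$$2\ln|\varphi|\le2MG\,{\rm Re}[\lambda(e^{-i\theta_\uparrow}-1)]+AM|\lambda|^2 .$$

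Choosing $\lambda=-\epsilon G(e^{i\theta_\uparrow}-1)$ with a small fixed $\epsilon$ proves Eq. (12). ∎

Let $\pi_L(\beta,y)=V^{-1}\ln\Xi$. Expanding Eq. (12) at small $\theta$ shows that the Hessian $\pi_L''$ with respect to $y$ is at least $c$. By Theorem 1, $\pi_L$ converges with all its derivatives.

For large $N_L$, the equations $n_\sigma=\partial\pi_L/\partial y_\sigma$ thus have a holomorphic solution $y(\beta,n_\uparrow,n_\downarrow)$. It is defined on a fixed complex neighborhood of $(\beta_0,n_0/2,n_0/2)$, where $n_0$ is the density at the normal point. Define the Legendre transform

$$\Phi_L=\sum_\sigma n_\sigma y_\sigma-\pi_L .$$

**Proposition 6.** *On a fixed complex neighborhood of $(\beta_0,n_0/2,n_0/2)$, there are uniformly bounded holomorphic functions $b_L$ such that, for integer $N_\sigma=n_\sigma V$,*

$$
\beta F(N_\uparrow,N_\downarrow)=V\Phi_L(\beta,n_\uparrow,n_\downarrow)+\ln V+b_L(\beta,n_\uparrow,n_\downarrow)+O(e^{-cV}). \tag{14}
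$$

*Proof.* Equation (11) holds for any complex $y$, so we may take $y=y(\beta,n_\uparrow,n_\downarrow)$. After extracting $e^{-V\Phi_L}$, the region $\max_\sigma|\theta_\sigma|\le\theta_0$ contributes

$$
I=\int\frac{d^2\theta}{(2\pi)^2}\exp V\Big[\pi_L(\beta,y+i\theta)-\pi_L(\beta,y)-i\sum_\sigma n_\sigma\theta_\sigma\Big].
$$

This expression is holomorphic in $(\beta,n_\uparrow,n_\downarrow)$, also for noninteger $n_\sigma V$. Its exponent is $-\frac V2\theta\cdot\pi_L''\theta+O(V|\theta|^3)$, and ${\rm Re}\,\pi_L''\ge c$ on a small neighborhood. For a small fixed $\theta_0$, Laplace's method gives, uniformly,

$$VI=(2\pi)^{-1}(\det\pi_L'')^{-1/2}\,[1+O(V^{-1/2})].$$

Hence $b_L=-\ln(VI)$ is holomorphic and bounded.

For the other angles, consider the ratio $\Xi(\beta,y+i\theta)/\Xi(\beta,y)$. By Theorem 1 it is holomorphic in $(\beta,y_\uparrow,y_\downarrow)$ and bounded by $e^{AV}$. By Lemma 5 it is bounded by $e^{-cV}$ at real arguments.

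Applying the two-constants theorem in each of the three variables bounds it by $e^{-cV/2}$ on a smaller complex neighborhood. These angles therefore contribute only the error term. ∎

Any alternating contribution to the free energy is contained in the exponentially small term of Eq. (14).

### 6.2 Pairing gap and spin susceptibility

**Theorem 2.** *Let $(\beta_0,\mu_0)$ be normal. Equation (1) holds uniformly for even $N$ and $(T,N/V)$ near $(1/\beta_0,n_0)$, with $\chi_s$ and $\kappa$ the finite-volume grand-canonical values at density $N/V$. Moreover,*

$$\chi_s^{\rm can}=\chi_s+O(1/V).$$

*In the thermodynamic limit, $\chi_s$ and $\kappa$ converge with all derivatives to positive analytic functions, and $\Gamma\ge|V_0|>0$.*

*Proof.* By spin symmetry, $\beta\Delta_F$ is $-\frac12$ times the mixed second difference of $\beta F$ in $N_\uparrow$ and $N_\downarrow$. Equation (14) and Cauchy's estimates give

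$$
\beta\Delta_F=-\frac1{2V}\,\frac{\partial^2\Phi_L}{\partial n_\uparrow\partial n_\downarrow}+O(V^{-2}),
$$

uniformly for complex $\beta$ near $\beta_0$.

The Hessian of $\Phi_L$ is the inverse of $\pi_L''$. At equal densities, $\pi_L''$ has eigenvalue $\kappa/(2\beta)$ on the vector $(1,1)$ and $\chi_s/(2\beta)$ on $(1,-1)$. The off-diagonal element of its inverse is thus

$$\beta\Big(\frac1\kappa-\frac1{\chi_s}\Big)=-\beta\Gamma .$$

This proves the formula for $\Delta_F$. The error term is holomorphic in $\beta$ and can be differentiated, which gives the formula for $\Delta_E$. Convergence and positivity of $\chi_s$ and $\kappa$ follow from Theorem 1 and the bound $\pi_L''\ge c$.

For $\chi_s^{\rm can}$, repeat the proof of Proposition 6 with $\theta_\uparrow=\theta_\downarrow$, keeping $h=(\mu_\uparrow-\mu_\downarrow)/2$ as a holomorphic parameter. Then $V^{-1}\ln Z_N$ equals the Legendre transform in the total density, up to an $h$-independent term and a holomorphic correction of order $1/V$. Two $h$-derivatives at $h=0$ give the claim, since $\partial_h\partial_\mu\pi_L=0$ there.

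The lower bound on $\Gamma$ uses spin-reflection positivity [19,20]. With $\hat O_{x\sigma}=\hat n_{x\sigma}-\hat N_\sigma/M$, the interaction is

$$
-U\sum_x\hat O_{x\uparrow}\hat O_{x\downarrow}-\frac UM\hat N_\uparrow\hat N_\downarrow .
$$

Drop the last term and expand the Trotter product. The resulting partition function is a sum of products $z_s(N_\uparrow)z_s(N_\downarrow)$, with real $z_s$ and nonnegative coefficients. By the Cauchy–Schwarz inequality, its staggering gap is nonnegative.

The dropped term is constant in each sector and adds exactly $U/(2M)$ to $\Delta_F$. Thus $\Delta_F\ge|V_0|/(2V)$, which implies $\Gamma\ge|V_0|$ in the limit. ∎

### 6.3 Implications for the simulations

With $\chi_0=3n/(2\varepsilon_F)$, the leading term of Eq. (1) is

$$
\frac{\Delta_E}{\varepsilon_F}\simeq\frac1{3N}\Big(1-T\frac{\partial}{\partial T}\Big)\Big(\frac{\chi_0}{\chi_s}-\frac{\chi_0}{\kappa}\Big). \tag{15}
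$$

The formula for $\Delta_F$ is the same without the derivative. There are no adjustable parameters, and three consequences follow.

(i) *The pairing temperature.* On any compact temperature interval within the normal phase, both gaps fall below any fixed threshold once $N$ is large. A pseudogap window defined by such a threshold closes in the thermodynamic limit. This agrees with the size dependence seen in Refs. [3,5].

(ii) *The signatures are not independent.* A decrease of $\chi_s$ on cooling increases both $1/\chi_s$ and $-T\partial_T(1/\chi_s)$, and hence $\Delta_E$. Agreement between the spin-gap temperature and the onset of staggering, as found in Ref. [3], is therefore to be expected.

(iii) *A quantity with a finite limit.* The product $N\Delta_F$ tends to $n\Gamma/2>0$ and can be extrapolated in AFMC. Together with the compressibility, it determines the infinite-volume spin susceptibility.

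These statements are asymptotic. The constants grow with $S$, so we do not claim that $N\approx100$ is large enough close to $T_c$.

## 7 Conclusion

The central numerical observation of Ref. [1] was that the energy-staggering gap nearly vanishes above $T_c$. We have proved that it vanishes in the thermodynamic limit throughout the normal phase of the same lattice model, and have determined its leading size dependence exactly. We have also shown that this phase contains no thermodynamic singularity. Any thermodynamic pseudogap behavior within it is a crossover.

The results have three limitations.

- The normal phase is defined by the decay of pair correlations. That this decay persists down to the onset of long-range order is the standard expectation and is not proved here.
- The estimates hold at each lattice spacing but are not uniform as $\delta x\to0$. The thermodynamic limit must be taken first.
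- The theorems do not decide whether the spectral function has a pseudogap. Equation (1) holds in either case, so a vanishing staggering gap does not conflict with the spectroscopic observation of Ref. [6].

An extension that is uniform in the continuum limit, and a corresponding law in the superfluid phase, remain open.
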